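\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loss}{\operatorname{loss}}
\title[Circular chromatic number and vertex deletion]{The circular chromatic number\break under deletion of any vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A circular $t$-coloring places the vertices of a graph on a circle of circumference $t$ so that adjacent vertices are at distance at least one. The least possible $t$ is the circular chromatic number $\chi_c$. For rational numbers $2<r\le s$, we prove that some finite graph $G$ has $\chi_c(G)=s$ and $\chi_c(G-x)=r$ for every vertex $x$ if and only if $\lceil s\rceil\le\lceil r\rceil+1$. In particular, for each integer $s\ge4$ there are graphs with $\chi_c=s$ in which every vertex deletion lowers $\chi_c$ by almost $2$. This is best possible. It settles the problem left open by Zhu's examples, in which $s=4$ and every deletion loses $4/3$. The lower bound comes from an invariant of closed walks of cliques on a short circle, applied to a binary tree of graph products. We then identify every vertex with one whose deletion is known to be effective, and repair the colorings by slowly varying rotations.
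\end{abstract}
\maketitle

\section{Introduction}

The circular chromatic number $\chi_c$, introduced by Vince~\cite{Vince}, is a rational refinement of the chromatic number, with $\chi=\lceil\chi_c\rceil$. Deleting a vertex lowers $\chi$ by at most one, and therefore lowers $\chi_c$ by less than two. For a single vertex this bound is sharp. Indeed, a graph with a universal vertex satisfies $\chi_c=\chi$~\cite{Zhu92}, and one can add a universal vertex to a graph whose circular chromatic number is slightly above an integer. In the other direction, Hajiabolhassan and Zhu~\cite{HZ} showed that, for a fixed value $\chi_c>2$, the effect of a vertex deletion tends to zero as the girth grows.

Inductive arguments need only one vertex whose deletion costs little. Zhu~\cite{Zhu01} asked whether every graph has a vertex whose deletion lowers $\chi_c$ by at most one. He later answered this negatively~\cite{Zhu04}, by constructing infinitely many graphs $G$ with $\chi_c(G)=4$ and $\chi_c(G-x)=8/3$ for all $x$; see also the survey~\cite{Zhu06}. Write
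\[
 \loss(G)=\chi_c(G)-\max_{x\in V(G)}\chi_c(G-x).
\]
Zhu's examples place the supremum of $\loss(G)$ between $4/3$ and $2$. They leave open its value, and whether a loss greater than one can occur when $\chi_c(G)$ is large or is not an integer. We are not aware of any improvement on these examples. The following theorem answers all three questions.

\begin{theorem}\label{thm:main}
Let $r$ and $s$ be rational numbers with $2<r\le s$. There is a finite graph $G$ such that
\[
 \chi_c(G)=s,\qquad \chi_c(G-x)=r\quad(x\in V(G))
\]
if and only if $\lceil s\rceil\le\lceil r\rceil+1$. In that case there are infinitely many such graphs with maximum degree bounded in terms of $r$ and $s$.
\end{theorem}

Thus the only restriction on $(r,s)$ is the one inherited from ordinary coloring. Little is excluded by the hypothesis $r>2$, since a non-bipartite graph whose vertex-deleted subgraphs are all bipartite is an odd cycle. Among graphs with $\chi_c(G)=s>3$, the supremum of $\loss(G)$ is $s-\lceil s\rceil+2$ (Corollary~\ref{cor:loss}). This always exceeds one, and it equals two at every integer $s\ge4$.

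The proof has two parts. We first build a graph of bounded degree with $\chi_c=s$ in which a positive proportion of the vertices are \emph{marked}, and deleting any marked vertex brings $\chi_c$ below $r$. It consists of products of circular cliques arranged along a binary tree. For circles of circumference less than four, winding numbers are an established source of lower bounds~\cite{DGMVZ,NPW}; Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y~\cite{KOWZ} applied them to powers of odd cycles, which serve as gadgets in hardness reductions. On longer circles a vertex of a clique can jump over other vertices. We therefore supplement the winding numbers by a second invariant that records these jumps. Our analysis of the product at the root of the tree follows the pattern of the multiplicativity proofs of El-Zahar and Sauer~\cite{ES}, Tardif~\cite{Tardif} and Wrochna~\cite{Wrochna}.

In the second part, each unmarked vertex is identified with a marked one. Locally tree-like gluing that gives every element the role of a marked element is also used, for edges, by Liu~\cite{Liu} in the setting of induced saturation. Here the colorings that must survive the gluing differ from a fixed coloring along an entire branch of the tree, so it is not enough to control configurations of bounded size. We use a greedy choice of Erd\H{o}s--Sachs type~\cite{ErS} to make every new cycle at least as long as a fixed multiple of the height of the tree. The necessary corrections then overlap only boundedly often.

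Section~\ref{sec:prelim} fixes the parameters and lists the standard facts that we use. Section~\ref{sec:loops} develops the invariant, and Section~\ref{sec:tree} applies it to the tree of products. The identifications are made in Section~\ref{sec:identify}. In Section~\ref{sec:conclusion} we adjust the value after deletion to be exactly $r$ and complete the proof.

\section{Notation and external inputs}\label{sec:prelim}

For $t>0$, let $S_t=\R/t\Z$, and let $\|z\|$ be the distance from $z$ to $0$ in $S_t$. We regard $S_t$ as an infinite graph in which $z,z'$ are adjacent when $\|z-z'\|\ge1$. A \emph{$t$-coloring} of a graph is a homomorphism to $S_t$. All other graphs are finite, and they are simple apart from one auxiliary multigraph in Section~\ref{sec:identify}. For positive integers $p\ge2q$, the \emph{circular clique} $K(p,q)$ has vertex set $\Z_p$, and two vertices are adjacent when their cyclic distance is at least $q$. Products and powers are categorical: two tuples are adjacent when they are adjacent in every coordinate.

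We use the following results.
\begin{enumerate}
\item A graph $G$ with an edge has a $t$-coloring if and only if $t\ge\chi_c(G)$, and $\chi(G)=\lceil\chi_c(G)\rceil$~\cite{Vince,Zhu01}.
\item We have $\chi_c(K(p,q))=p/q$, and $\chi_c(G)\le p/q$ if and only if $G$ has a homomorphism to $K(p,q)$~\cite{Vince,BH}.
\item The product of two connected graphs with at least one edge each is connected if one of them is not bipartite~\cite{Weichsel}.
\end{enumerate}

Fix rational numbers $2<r\le s$ with $\lceil s\rceil\le\lceil r\rceil+1$, and put $m=\max\{2,\lceil s\rceil-2\}$. Then
\begin{equation}\label{eq:m}
 m<r\le s\le m+2,\qquad\text{and}\qquad s>m+1\ \text{ if }m\ge3.
\end{equation}
Choose an integer $n\ge m+1$ such that $mn/s$ is an integer and $mn/(n-1)<r$. Set
\[
 N=mn,\qquad q=N/s,\qquad K=K(N,n-1),\qquad F=K(N,q),
\]
and define $\delta>0$ by
\begin{equation}\label{eq:delta}
 \frac{r(n-1)}{N}=1+2\delta.
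\end{equation}
Then $\chi_c(F)=s$, and $K$ is a spanning subgraph of $F$ because $q<n-1$. The graph $K$ is connected, since $a$ and $a+1$ have the common neighbor $a+n$. It is not bipartite, since $\chi_c(K)>2$. Consequently $K^3$ and $F\times K$ are connected.

\section{Loops of cliques on a short circle}\label{sec:loops}

Throughout this section, $t<m+2$.

\subsection{Frames and their lifts}

A \emph{frame} in a graph is a tuple $c=(c_j)_{j\in\Z_m}$ of pairwise adjacent vertices. The shift $\tau$ acts on tuples indexed by $\Z_m$ by $(\tau c)_j=c_{j+1}$. Frames $c,d$ are \emph{compatible} if $c_i$ is adjacent to $d_j$ whenever $i\ne j$. This holds, in particular, if they differ in at most one coordinate. A \emph{box} is a tuple $(A_j)_{j\in\Z_m}$ of finite nonempty vertex sets such that every element of $\prod_jA_j$ is a frame. Finitely many pairwise compatible frames span a box, with $A_j$ the set of their $j$th coordinates. Boxes are the cells of the complex of homomorphisms from $K_m$~\cite{BK}, although we need no results about that complex.

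A single point counts as a closed arc.

\begin{lemma}[Boxes on the circle]\label{lem:box}
Let $(A_j)$ be a box in $S_t$. For every $j$ there is a smallest closed arc $I_j$ that contains $A_j$ and misses $A_{j+1}$. There is an index $k$ such that $A_k$ and the arcs $I_j$ with $j\ne k$ are pairwise disjoint. If $m=2$, then $I_0$ and $I_1$ are disjoint.
\end{lemma}
\begin{proof}
List the points of $\bigcup_jA_j$ in cyclic order, and divide them into maximal runs of points from the same $A_j$. Consecutive runs are separated by a gap of length at least one. Since $t<m+2$, there are at most $m+1$ runs. Hence there is an index $k$ such that each $A_j$ with $j\ne k$ forms a single run. Let $J_j$ be the closed arc spanned by that run. These arcs are disjoint from one another and from $A_k$.

It follows that each $A_j$ lies in one component of $S_t\setminus A_{j+1}$. For $j\ne k$ it lies in $J_j$, and $A_k$ lies in the open arc $S_t\setminus J_{k+1}$. The component is an open interval, and $I_j$ is the convex hull of $A_j$ in it. We have $I_j\subseteq J_j$ for $j\ne k$ and $I_k\cap J_{k+1}=\varnothing$, which gives the remaining assertions.
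\end{proof}

A \emph{lift} of a frame $c$ in $S_t$ is a real tuple $x=(x_j)_{j\in\Z_m}$ that reduces to $c$ modulo $t$. Given a box, choose for each $j$ a real interval $\tilde I_j$ that projects bijectively onto $I_j$, and let $\tilde A_j\subseteq\tilde I_j$ correspond to $A_j$. We call $\prod_j\tilde A_j$ a \emph{sheet} over the box. Every lift of a frame in the box belongs to exactly one sheet.

Let $x,y$ be lifts of compatible frames $c,d$. The pair $(x,y)$ is a \emph{step} if $x$ and $y$ belong to one sheet over the box spanned by $c$ and $d$. Equivalently,
\begin{equation}\label{eq:step}
 y_j-x_j\text{ is the signed length of the arc from $c_j$ to $d_j$ that misses $c_{j+1}$}
\end{equation}
for every $j$, this length being zero if $c_j=d_j$. Thus $x$ and $d$ determine $y$. Steps are preserved by reversal, by $\tau$, and by translation through a vector of $(t\Z)^m$. When a box is enlarged, the arcs $I_j$ can only grow. Therefore any two elements of a sheet, over any box, form a step.

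The coordinates of a lift $x$ are distinct. Let $\mu(x)\in\Z_m$ be the index of the smallest one. The \emph{weight} of a step is the change in $\mu$ caused by moving coordinate $0$ alone:
\[
 \omega(x,y)=\mu(y_0,x_1,\ldots,x_{m-1})-\mu(x)\in\Z_m.
\]

\begin{lemma}\label{lem:weight}
If $x,y,z$ belong to one sheet, then $\omega(x,y)+\omega(y,z)=\omega(x,z)$. Moreover, every step $(x,y)$ satisfies
\begin{equation}\label{eq:trace}
 \sum_{i\in\Z_m}\omega(\tau^ix,\tau^iy)=\mu(y)-\mu(x).
\end{equation}
\end{lemma}
\begin{proof}
Fix a sheet and take $k$ from Lemma~\ref{lem:box}. The intervals $\tilde I_j$ with $j\ne k$ are pairwise disjoint and miss $\tilde A_k$. On the sheet, the order of the coordinates, and hence $\mu$, therefore depends only on coordinate $k$. If $k=0$, then $\omega(x,y)=\mu(y)-\mu(x)$ throughout the sheet. Otherwise $\omega$ vanishes there. The first assertion follows in both cases.

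Since $\mu(\tau^ix)=\mu(x)-i$, the $i$th summand in~\eqref{eq:trace} is the change in $\mu(x)$ when $x_i$ alone is replaced by $y_i$. This is $\mu(y)-\mu(x)$ for $i=k$ and zero for $i\ne k$.
\end{proof}

\subsection{Null loops}

A \emph{loop} is a family $c=(c^\theta)_{\theta\in\Z_N}$ of frames in $S_t$ in which consecutive frames are compatible. Each lift $x^0$ of $c^0$ extends uniquely to a \emph{lifted walk} $x^0,\ldots,x^N$, where $x^\theta$ lifts $c^\theta$ and consecutive terms form steps. The weight of the walk is the sum of the weights of its steps. The \emph{displacement}
\[
 \eta(c)=x^N-x^0\in(t\Z)^m
\]
does not depend on $x^0$. The loop is \emph{null} if $\eta(c)=0$ and every lifted walk has weight zero. Constant loops are null.

Two loops $c,d$ are \emph{parallel} if $c^\theta,c^{\theta+1},d^\theta,d^{\theta+1}$ are pairwise compatible for every $\theta$. A \emph{torus} is a family $(c^{a,\theta})_{a,\theta\in\Z_N}$ of frames in $S_t$ in which the four frames at the corners of each unit square are pairwise compatible.

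\begin{lemma}[Rules for null loops]\label{lem:null}
The following statements hold.
\begin{enumerate}
\item Parallel loops have the same displacement, and if one is null, so is the other.
\item If the loops $(c^{\theta,0})_\theta$ and $(c^{0,\theta})_\theta$ of a torus are null, then so is its diagonal $(c^{\theta,\theta})_\theta$.
\item A loop satisfying $c^{\theta+n}=\tau c^\theta$ for all $\theta$ is not null.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider frames indexed by the integer points of a rectangle, with the four frames of each unit square pairwise compatible. Fix a lift at the lower left corner. Any path to the upper right corner with moves $(1,0)$, $(0,1)$ and $(1,1)$ can be lifted step by step. The final lift and the total weight do not depend on the path. Indeed, any two paths are related by successive changes inside single unit squares. The lifts involved in such a change belong to one sheet over the box spanned by that square, so Lemma~\ref{lem:weight} applies.

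For (1), use the rectangle $[0,N]\times[0,1]$ with rows $c$ and $d$. Let $(x,y)$ be a step over $(c^0,d^0)$. The two boundary paths from $x$ end at $y+\eta(c)$ and $y+\eta(d)$, so the displacements agree. If they vanish, both vertical sides lift to $(x,y)$. The lifted walks starting at $x$ and $y$ then have equal weights. As $x$ ranges over the lifts of $c^0$, the tuple $y$ ranges over all lifts of $d^0$.

For (2), use $[0,N]^2$ with an arbitrary initial lift. The lift of the bottom side returns to its starting point with weight zero, and so does the subsequent lift of the right side. The same is therefore true of the diagonal.

For (3), suppose that $c$ is null. Take a lifted walk, which we may index as $(x^\theta)_{\theta\in\Z_N}$, and put $y^\theta_j=x_0^{\theta+jn}$. We have $c_0^{\theta+jn}=c_j^\theta$ and $c_1^{\theta+jn}=c_{j+1}^\theta$. By~\eqref{eq:step}, $(y^\theta)$ is again a lifted walk of $c$, and it satisfies $y^{\theta+n}=\tau y^\theta$. By~\eqref{eq:trace}, its weight is
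\[
 \sum_{\theta=0}^{n-1}\sum_{i\in\Z_m}\omega(\tau^iy^\theta,\tau^iy^{\theta+1})
 =\mu(y^n)-\mu(y^0)=\mu(\tau y^0)-\mu(y^0)=-1.
\]
This is nonzero in $\Z_m$, a contradiction.
\end{proof}

\section{A tree of products}\label{sec:tree}

In this section, $t<s$. By~\eqref{eq:m}, the results of Section~\ref{sec:loops} apply.

\subsection{Quiet colorings}

For $a\in\Z_N$, let $\kappa(a)=(a+jn)_{j\in\Z_m}$. This is a frame in $K$. It is compatible with $\kappa(a+1)$, and $\kappa(a+n)=\tau\kappa(a)$.

If $u,u'$ are frames in graphs $H,H'$ and $f$ is a $t$-coloring of $H\times H'$, we write $f(u,u')$ for the frame $(f(u_j,u'_j))_j$ in $S_t$. Replacing $u$ and $u'$ by compatible frames gives a compatible frame. The same notation is used for three factors.

A $t$-coloring $g$ of $K^2$ thus determines a torus $g(\kappa(a),\kappa(\theta))$. We call $g$ \emph{quiet} if the loop
\begin{equation}\label{eq:quiet}
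 \theta\longmapsto g(\kappa(a),\kappa(\theta))
\end{equation}
is null. By Lemma~\ref{lem:null}(1), neither this condition nor the displacement of~\eqref{eq:quiet} depends on $a$. Define three homomorphisms $K^2\to K^3$ by
\[
 \iota_0(a,b)=(a,b,b),\qquad \iota_1(a,b)=(a,b,a),\qquad \iota_2(a,b)=(a,a,b).
\]

\begin{lemma}[Propagation]\label{lem:quiet}
Let $g,g'$ be $t$-colorings of $K^2$, and let $f$ be a $t$-coloring of $K^3$.
\begin{enumerate}
\item Suppose there are $a_0\in\Z_N$ and $z\in S_t$ such that $z$ is adjacent to $g(a,b)$ whenever $a$ is adjacent to $a_0$ in $K$. Then $g$ is quiet.
\item Suppose $g(v)$ is adjacent to $g'(v')$ whenever $v$ is adjacent to $v'$ in $K^2$. If $g$ is quiet, so is $g'$.
\item If $f\iota_1$ and $f\iota_2$ are quiet, so is $f\iota_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), fix $j\in\Z_m$ and take $a=a_0-jn$ in~\eqref{eq:quiet}. For $i\ne j$, the vertex $a+in$ is adjacent to $a_0$. Replacing coordinate $j$ of every frame by $z$ therefore gives a parallel loop. By~\eqref{eq:step}, coordinate $j$ is constant along its lifted walks. Hence coordinate $j$ of the displacement of~\eqref{eq:quiet} is zero. As $j$ was arbitrary, the whole displacement is zero. Now take $j=0$. The modified loop has displacement zero, and all its lifted steps have weight zero because coordinate $0$ does not move. It is null, so $g$ is quiet.

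In (2), the loops~\eqref{eq:quiet} for $g$ and $g'$ are parallel. For (3), apply Lemma~\ref{lem:null}(2) to the torus $f(\kappa(0),\kappa(\theta),\kappa(\theta'))$. Its restrictions to $\theta'=0$, to $\theta=0$ and to the diagonal are the loops~\eqref{eq:quiet} with $a=0$ for $f\iota_1$, $f\iota_2$ and $f\iota_0$, respectively.
\end{proof}

\subsection{The obstruction at the root}

The next lemma is where the exact value of $s$ enters.

\begin{lemma}\label{lem:root}
If $f$ is a $t$-coloring of $F\times K$, then its restriction to $K^2$ is not quiet.
\end{lemma}
\begin{proof}
Suppose it is quiet. We construct a $t$-coloring $g$ of $F$, contradicting $t<s=\chi_c(F)$. For a frame $u$ in $F$, let $\alpha_u$ be the loop $\theta\mapsto f(u,\kappa(\theta))$. Compatible frames give parallel loops, and $\alpha_{\kappa(v)}$ is null for every $v\in\Z_N$.

\smallskip\noindent\emph{Case 1: $m=2$.} Here $t<4$. Let $vw$ be an edge of $F$, and consider the box spanned by two consecutive frames of $\alpha_{(v,w)}$. Each of its arcs $I_0,I_1$ misses a point that is at distance at least one from both ends of the arc. Its length is therefore at most $t-2<t/2$. Thus, in a lifted walk of $\alpha_{(v,w)}$, each coordinate always moves along the shorter arc.

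Since $\alpha_{\kappa(v)}$ has displacement zero, there is a function $y_v:\Z_N\to\R$ that lifts $\theta\mapsto f(v,\theta)$ and always moves along the shorter arc. For each edge $vw$, the pairs $(y_v(\theta),y_w(\theta+n))$ form a lifted walk of $\alpha_{(v,w)}$. At each step $I_0$ and $I_1$ are disjoint, by Lemma~\ref{lem:box}, so the interval $\tilde I_1-\tilde I_0$ misses $t\Z$. Since $f$ is a coloring, there is consequently an integer $k$, independent of $\theta$, such that
\[
 kt+1\le y_w(\theta+n)-y_v(\theta)\le kt+t-1.
\]
Let $g(v)$ be the average of $y_v$ over $\Z_N$, reduced modulo $t$. Averaging the displayed inequalities gives $\|g(w)-g(v)\|\ge1$.

\smallskip\noindent\emph{Case 2: $m\ge3$.} Here $N>(m+1)q$ by~\eqref{eq:m}. Fix $v\in\Z_N$. The set $Q=\{v+jq:0\le j\le m\}$ is a clique of $F$. Put $u=(v+jq)_{0\le j<m}$. Starting from $\kappa(v)$, replace $v+jn$ by $v+jq$ for $j=1,\ldots,m-1$ in turn. All cyclic gaps remain at least $q$, so every intermediate tuple is a frame in $F$. Hence $\alpha_u$ is null.

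Define
\[
 \psi(a)=v+q\lfloor a/(n-1)\rfloor\qquad(0\le a<N).
\]
Since $n\ge m+1$, this map takes values in $Q$ and sends $\kappa(0)$ to $u$. Each fiber consists of at most $n-1$ consecutive vertices and is independent in $K$. Thus $\psi$ is a homomorphism $K\to F$, and
\[
 c^{a,\theta}=f(\psi\kappa(a),\kappa(\theta))
\]
is a torus. Its loop $(c^{0,\theta})_\theta=\alpha_u$ is null. Its diagonal is not null, by Lemma~\ref{lem:null}(3). By Lemma~\ref{lem:null}(2), the loop $(c^{a,0})_a$ is not null.

It follows that $(f(v,jn))_{j\in\Z_m}$ is not a frame. If it were, then $f(w,in)$ would be adjacent to $f(v,jn)$ for all $w\in Q$ and $i\ne j$: for $w=v$ by assumption, and for $w\ne v$ because $f$ is a coloring. The loop $(c^{a,0})_a$ would then be parallel to a constant loop, and hence null.

For every $v$ we can therefore choose distinct indices $i,j$, a point $g(v)\in S_t$ and a real number $\xi$ such that
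\[
 f(v,in)=g(v)+\xi,\qquad f(v,jn)=g(v)-\xi,\qquad |\xi|<\tfrac12.
\]
Let $v'$ be adjacent to $v$ in $F$, with corresponding data $i',j',\xi'$. After interchanging $i',j'$ and negating $\xi'$ if necessary, we have $i\ne i'$ and $j\ne j'$. Let $\beta$ be any real representative of $g(v')-g(v)$. Since $f$ is a coloring, both numbers $\beta\pm(\xi'-\xi)$ have absolute value at least one. They differ by less than two, so they have the same sign, and their average satisfies $|\beta|\ge1$. Thus $g$ is a $t$-coloring of $F$.
\end{proof}

\subsection{The graph $\Gamma_h$}

To \emph{tie} two maps $\sigma,\sigma'$ from $K^2$ into disjoint parts of a graph is to add the edge $\sigma(v)\sigma'(v')$ for every ordered pair $(v,v')$ of adjacent vertices of $K^2$.

Take the complete binary tree of height $h$, with root $o$, and denote the children of an inner node $z$ by $z_1,z_2$. Assign an element $a_\ell\in\Z_N$ to each leaf $\ell$, using every element at least $\lfloor2^h/N\rfloor$ times. The vertex set of $\Gamma_h$ is the disjoint union of a \emph{block} $B_z\cong K^3$ for each node $z$, one further block $B_*\cong F\times K$, and a \emph{marked} vertex $p_\ell$ for each leaf $\ell$. Write $\iota_i^z$ for $\iota_i$ regarded as a map into $B_z$. In addition to the edges inside the blocks, we insert the following edges.
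\begin{enumerate}
\item The inclusion $K^2\to B_*$ is tied to $\iota_0^o$.
\item For each inner node $z$ and $i\in\{1,2\}$, the map $\iota_i^z$ is tied to $\iota_0^{z_i}$.
\item For each leaf $\ell$, the vertex $p_\ell$ is joined to $\iota_0^\ell(a,b)$ whenever $a$ is adjacent to $a_\ell$ in $K$.
\end{enumerate}
The graph $\Gamma_h$ is connected and has maximum degree at most $4N^3$. The \emph{label} $\pi(v)\in\Z_N$ of a vertex in a block is its first coordinate, and $\pi(p_\ell)=a_\ell$.

\begin{proposition}\label{prop:lower}
The labels of adjacent vertices of $\Gamma_h$ are adjacent in $F$. They are adjacent in $K$ unless both vertices lie in $B_*$. Moreover, $\chi_c(\Gamma_h)=s$.
\end{proposition}
\begin{proof}
All the tied maps preserve the first coordinate. This gives the assertions about labels, and hence $\chi_c(\Gamma_h)\le s$.

Suppose $f$ is a $t$-coloring of $\Gamma_h$ with $t<s$. By Lemma~\ref{lem:quiet}(1), $f\iota_0^\ell$ is quiet for every leaf $\ell$. If $f\iota_0^{z_1}$ and $f\iota_0^{z_2}$ are quiet, then so are $f\iota_1^z$ and $f\iota_2^z$ by part (2) of that lemma, and so is $f\iota_0^z$ by part (3). Induction shows that $f\iota_0^o$ is quiet. By part (2) again, the restriction of $f$ to $K^2\subseteq B_*$ is quiet, contrary to Lemma~\ref{lem:root}.
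\end{proof}

Given a leaf $\ell$, call $B_*$ and the blocks on the path from $o$ to $\ell$ \emph{active}. There are $h+2$ active blocks. They form a chain in which consecutive blocks are joined by edges.

\begin{proposition}\label{prop:branch}
For every leaf $\ell$ there is a map $\phi_\ell:V(\Gamma_h)\to\Z_N$ that agrees with $\pi$ outside the active blocks and restricts to a homomorphism $\Gamma_h-p_\ell\to K$.
\end{proposition}
\begin{proof}
Put $\phi_\ell=\pi$ on all marked vertices, and let $\phi_\ell$ be the second coordinate on $B_*$. On each $B_z$, let it be the coordinate specified in Table~\ref{tab:branch}. This is a homomorphism to $K$ on every block. The table shows that any two tied maps, followed by $\phi_\ell$, give the same projection $K^2\to K$. Hence the edges of all ties are preserved. For a leaf $\ell'\ne\ell$, the map $\phi_\ell$ agrees with $\pi$ on $B_{\ell'}\cup\{p_{\ell'}\}$, so the edges at $p_{\ell'}$ are preserved too.
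\end{proof}

\begin{table}[htbp]
\centering
\caption{The map $\phi_\ell$ on $B_z$. The path runs from $o$ to $\ell$.}\label{tab:branch}
\begin{tabular}{@{}lcccc@{}}\toprule
Position of $z$ & Coordinate & $\phi_\ell\iota_0^z(a,b)$ & $\phi_\ell\iota_1^z(a,b)$ & $\phi_\ell\iota_2^z(a,b)$\\\midrule
$z$ is off the path & first & $a$ & $a$ & $a$\\
$z=\ell$, or $z_1$ is on the path & second & $b$ & $b$ & $a$\\
$z_2$ is on the path & third & $b$ & $a$ & $b$\\\bottomrule
\end{tabular}
\end{table}

\section{Identification with marked vertices}\label{sec:identify}

\subsection{Choosing the identifications}

Put $\Delta=9N^4$ and fix an integer $C$ with $2^C>4N\Delta^{N^3+7}$. For a positive integer $R$, set
\[
 h=CR,\qquad D=(N^3+6)R,\qquad \Gamma=\Gamma_h.
\]
The constant $C$ does not depend on $R$. We record the identifications as additional edges, called \emph{links}, and write $\Gamma^+$ for the multigraph consisting of $\Gamma$ and the links.

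\begin{lemma}\label{lem:links}
The links can be chosen with the following properties.
\begin{enumerate}
\item Each link joins an unmarked vertex to a marked vertex with the same label. Every unmarked vertex is in exactly one link, and every marked vertex is in at most $8N^4$ links.
\item The ends of each link $e$ are at distance greater than $D$ in $\Gamma^+-e$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $2^{h+1}N^3$ unmarked vertices, and we treat them one at a time. At any stage, at most $2^h/(4N)$ marked vertices are already in $8N^4$ links. Every label occurs on at least $2^h/(2N)$ marked vertices. The next unmarked vertex $y$ thus has at least $2^h/(4N)$ possible partners consistent with (1).

The current multigraph has maximum degree at most $4N^3+8N^4\le\Delta$. The number of vertices within distance $D$ of $y$ is therefore at most
\[
 \Delta^{D+1}\le\Delta^{(N^3+7)R}<2^h/(4N).
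\]
We link $y$ to a possible partner at distance greater than $D$.

If (2) failed at the end, some cycle of length at most $D+1$, possibly a pair of parallel edges, would contain a link. The last link added to that cycle would have joined vertices at distance at most $D$, contrary to its choice.
\end{proof}

The links form disjoint stars centered at marked vertices. Let $G_R$ be obtained from $\Gamma$ by identifying the ends of every link and suppressing parallel edges. Identified vertices have equal labels, so no edge has its ends identified. Each vertex of $G_R$ is the image of exactly one marked vertex. Thus $G_R$ has $2^{CR}$ vertices, and its maximum degree is at most $4N^3(8N^4+1)$.

\subsection{Repairing the colorings}

The map $\phi_\ell$ may take different values at the ends of a link that meets an active block. We remove each such discrepancy by a rotation that dies out over distance $R$.

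\begin{proposition}\label{prop:repair}
Suppose $R\ge(C+2)r/\delta$. For every vertex $x$ of $G_R$ there is a map $f:V(G_R)\to S_r$ such that $\|f(v)-f(v')\|\ge1+\delta$ for every edge $vv'$ of $G_R-x$.
\end{proposition}
\begin{proof}
Let $x$ be the image of $p_\ell$. For a link $e$, denote its unmarked end by $y_e$ and its marked end by $w_e$. Let $d_e(v)$ be the least number of edges of $\Gamma$ on a path from $w_e$ to $v$ in $\Gamma^+-e$; links are not counted. Put
\[
 \rho_e(v)=\max\{0,\,1-d_e(v)/R\}.
\]
This function changes by at most $1/R$ along an edge of $\Gamma$, and it takes equal values at the ends of every link other than $e$. No three consecutive edges of a path are links. Consequently
\begin{equation}\label{eq:support}
 \rho_e(v)>0\quad\Longrightarrow\quad
 \text{$w_e$ and $v$ are at distance at most $3R-1$ in $\Gamma^+-e$}.
\end{equation}
In particular $\rho_e(y_e)=0$ by Lemma~\ref{lem:links}(2), while $\rho_e(w_e)=1$.

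Let $\mathcal E$ be the set of links $e$ for which $y_e$ lies in an active block. We claim that
\begin{equation}\label{eq:overlap}
 |\{e\in\mathcal E:\rho_e(v)>0\}|\le C+2\qquad(v\in V(\Gamma)).
\end{equation}
Divide the chain of $CR+2$ active blocks into at most $C+2$ segments, each consisting of at most $R$ consecutive blocks. Each segment induces a connected subgraph of $\Gamma$ with at most $N^3R$ vertices. If~\eqref{eq:overlap} fails at $v$, there are distinct links $e,e'$ with $\rho_e(v),\rho_{e'}(v)>0$ whose unmarked ends lie in the same segment. Join $y_e$ to $y_{e'}$ by a path $Z$ in $\Gamma$ of length less than $N^3R$. By~\eqref{eq:support}, there are paths $P$ from $w_e$ to $v$ avoiding $e$, and $P'$ from $w_{e'}$ to $v$ avoiding $e'$, each of length at most $3R-1$.

If $P$ uses $e'$, it visits $y_{e'}$, and $P\cup Z$ connects the ends of $e$ in $\Gamma^+-e$. Otherwise $P'\cup P\cup\{e\}\cup Z$ connects the ends of $e'$ in $\Gamma^+-e'$. In either case at most $6R+N^3R=D$ edges are used. This contradicts Lemma~\ref{lem:links}(2) and proves~\eqref{eq:overlap}.

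Multiplication by $r/N$ embeds $\Z_N$ in $S_r$. For $e\in\mathcal E$, let $\lambda_e\in[-r/2,r/2]$ represent $\frac rN(\phi_\ell(y_e)-\phi_\ell(w_e))$, and define
\[
 f(v)=\frac rN\,\phi_\ell(v)+\sum_{e\in\mathcal E}\lambda_e\rho_e(v)\in S_r
 \qquad(v\in V(\Gamma)).
\]
For a link $e\in\mathcal E$, the choice of $\lambda_e$ gives $f(w_e)=f(y_e)$. For a link $e\notin\mathcal E$, the map $\phi_\ell$ agrees with $\pi$ at both ends, and again $f(w_e)=f(y_e)$. Thus $f$ descends to $V(G_R)$.

Every edge of $G_R-x$ comes from an edge $vv'$ of $\Gamma-p_\ell$. By Proposition~\ref{prop:branch} and~\eqref{eq:delta}, the first terms of $f(v)$ and $f(v')$ are at distance at least $1+2\delta$. By~\eqref{eq:overlap}, at most $2(C+2)$ of the summands differ between $v$ and $v'$, each by at most $r/(2R)$. Hence
\[
 \|f(v)-f(v')\|\ge1+2\delta-\frac{(C+2)r}{R}\ge1+\delta.\qedhere
\]
\end{proof}

\section{Proof of the main theorem and further questions}\label{sec:conclusion}

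The remaining slack allows us to prescribe the colors of a few distant vertices. The following is an elementary form of circular precoloring extension; compare Albertson and West~\cite{AW}.

\begin{lemma}\label{lem:precolor}
Let $L$ be a positive integer, let $X$ be a set of vertices at pairwise distance at least $2L$ in a graph $H$, and let $f:V(H)\to S_t$ be any map, where $t>0$. Every map $X\to S_t$ extends to a map $f':V(H)\to S_t$ such that $f'-f$ changes by at most $t/(2L)$ along each edge and vanishes at all vertices at distance at least $L$ from $X$.
\end{lemma}
\begin{proof}
For $u\in X$, let $\lambda_u\in[-t/2,t/2]$ represent the prescribed value at $u$ minus $f(u)$. Put
\[
 f'(v)=f(v)+\sum_{u\in X}\lambda_u\max\{0,\,1-\operatorname{dist}_H(u,v)/L\}.
\]
The supports of distinct summands are disjoint and no edge joins them. The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
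If $G$ exists, then $\lceil s\rceil=\chi(G)\le\chi(G-x)+1=\lceil r\rceil+1$.

Conversely, assume this inequality and use the parameters of Section~\ref{sec:prelim}. Let $J$ be the disjoint union of two circular cliques, each with circular chromatic number $r$. Fix an integer $L\ge s/(2\delta)$. Let $W$ be the image of $B_*$ in $G_R$, so that $|W|\le N^2$. The graphs $G_R$ have bounded maximum degree and their orders tend to infinity. For all sufficiently large $R$, Proposition~\ref{prop:repair} applies, and we can greedily choose a set $X$ of $|V(J)|$ vertices of $G_R$ at pairwise distance at least $2L$ and at distance at least $L$ from $W$. Form $G$ by adding to $G_R$ a copy of $J$ on $X$.

There is a homomorphism $\Gamma\to G$, so $\chi_c(G)\ge s$ by Proposition~\ref{prop:lower}. The same proposition shows that $\frac sN\pi$ descends to an $s$-coloring of $G_R$. In this coloring, the ends of any edge not contained in $W$ are at distance at least $s(n-1)/N\ge1+2\delta$. Apply Lemma~\ref{lem:precolor} in $G_R$, prescribing on $X$ an $s$-coloring of $J$, which exists because $r\le s$. The colors on $W$ do not change, and the distance across any edge of $G_R$ decreases by at most $\delta$. We obtain an $s$-coloring of $G$. Hence $\chi_c(G)=s$.

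Now let $x\in V(G)$. The graph $G-x$ contains one of the two circular cliques of $J$, so $\chi_c(G-x)\ge r$. Take the map $f$ from Proposition~\ref{prop:repair}, and apply Lemma~\ref{lem:precolor} in $G_R$, this time prescribing an $r$-coloring of $J$. Since $r/(2L)\le\delta$, the result restricts to an $r$-coloring of $G-x$. Hence $\chi_c(G-x)=r$.

The maximum degree of $G$ is bounded independently of $R$, and different values of $R$ give different orders.
\end{proof}

\begin{corollary}\label{cor:loss}
For every rational $s>3$,
\[
 \sup\{\loss(G):\chi_c(G)=s\}=s-\lceil s\rceil+2,
\]
and the supremum is not attained.
\end{corollary}
\begin{proof}
If $\chi_c(G)=s$, then $\chi_c(G-x)>\chi(G-x)-1\ge\lceil s\rceil-2$ for every $x$. Conversely, Theorem~\ref{thm:main} applies to every rational $r$ with $\lceil s\rceil-2<r\le s$.
\end{proof}

\begin{corollary}\label{cor:cycle}
For every $k\ge1$ there is a graph with circular chromatic number $4$ all of whose proper induced subgraphs have homomorphisms to the cycle of length $2k+1$.
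\end{corollary}
\begin{proof}
Take $s=4$ and $r=2+1/k$, and note that this cycle is $K(2k+1,k)$.
\end{proof}

The graphs constructed here are very large, and we have not tried to optimize their order or degree. It would be interesting to determine how quickly the least order of a graph with $\loss(G)>2-\varepsilon$ grows as $\varepsilon$ tends to zero, and how large the loss can be under a given bound on the maximum degree.

The greedy identifications give no control over symmetry or embeddings. We do not know which pairs $(r,s)$ are realized by vertex-transitive graphs, or by graphs on a fixed surface.

\end{document}
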